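\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[A free boundary problem with a submanifold constraint]{Regularity of a free boundary problem with a submanifold constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers $(A,u)$ of Dirichlet energy plus perimeter, where $A\subset\R^n$ has fixed volume and $u$ maps $A$ into a submanifold $\Sigma$. For every $C^1$ submanifold, the free boundary is regular outside a set of dimension at most $n-8$. If $\Sigma$ is $C^{1,\alpha}$, then $u$ is locally Lipschitz and the singular set is rectifiable with locally finite $\HH^{n-8}$ measure. If $\Sigma$ is analytic, so is the regular part of the free boundary. For a Lipschitz $\Sigma$, the free boundary can have a corner already in the plane.
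\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be bounded, open and connected, and let $\Sigma\subset\R^p$ be a nonempty closed set. A pair $(A,u)$ is called admissible if $A\subset\Omega$ has finite perimeter $P_\Omega(A)$ in $\Omega$, $u\in H^1(\Omega;\R^p)$, and
\[
u(x)\in\Sigma\quad\text{for a.e. }x\in A.
\]
Its energy is
\[
E_\Omega(A,u)=\int_\Omega|\nabla u|^2+P_\Omega(A).
\]
A competitor for $(A,u)$ is an admissible pair $(\tilde A,\tilde u)$ that coincides with it outside a compact subset of $\Omega$. We call $(A,u)$ a \emph{local minimizer in its volume class} if no competitor with $|\tilde A|=|A|$ has smaller energy, and an \emph{unconstrained local minimizer} if no competitor at all has smaller energy.

We assume $0<|A|<|\Omega|$, since otherwise there is no free boundary. Boundaries are taken relative to $\Omega$. We normalize $A$ so that $\partial A$ is the closure of the reduced boundary $\partial^*A$ (see Lemma \ref{density}), and we put $\Sing A=\partial A\setminus\partial^*A$.

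Jiang and Lin \cite{JL} introduced this problem for smooth submanifolds $\Sigma$. They proved that $u\in C^{1/2}$ and that the perimeter satisfies a lower density bound. For $\Sigma=\{0\}\subset\R$ and $u\ge0$, Jiang \cite{J} adapted the method of \cite{ACKS} to show that $u$ is locally Lipschitz, $\partial^*A$ is analytic, and $\HH^s(\Sing A)=0$ for $s>n-8$. Jiang, Larsen and Silvestre \cite{JLS} removed the sign condition for $n\le7$. De Philippis and Velichkov \cite{DV}, and De Philippis, Lamboley, Pierre and Velichkov \cite{DLPV}, treated shape optimization problems with a perimeter term and zero Dirichlet condition in all dimensions and with no sign condition. Their method also applies when $\Sigma$ is a point. To our knowledge, the regularity of the free boundary for a curved $\Sigma$ has remained open.

Our main result covers the whole problem of \cite{JL}. Submanifolds are embedded, closed as subsets, and without boundary. They may have any dimension and need not be compact.

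\begin{theorem}\label{main}
Let $\Sigma\subset\R^p$ be a $C^1$ submanifold and let $(A,u)$ be a local minimizer in its volume class.
\begin{enumerate}
\item[(i)] The map $u$ is locally H\"older continuous with every exponent less than $1$, and $\partial^*A$ is a $C^{1,\beta}$ hypersurface for every $\beta<\frac12$. The set $\Sing A$ is relatively closed. It is empty if $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.
\item[(ii)] If $\Sigma$ is $C^{1,\alpha}$ for some $\alpha>0$, then $u$ is locally Lipschitz. If moreover $n\ge8$, then $\Sing A$ is countably $(n-8)$-rectifiable, and for every compact $K\subset\Omega$,
\[
\big|\{x:\dist(x,K\cap\Sing A)<r\}\big|\le C_Kr^8\qquad(0<r<1).
\]
In particular $\HH^{n-8}(K\cap\Sing A)<\infty$.
\item[(iii)] If $\Sigma$ is smooth, respectively analytic, then so is $\partial^*A$, and so is $u$ up to $\partial^*A$ from each side.
\end{enumerate}
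\end{theorem}

The dimension $n-8$ is attained when $u$ is constant and $\partial A$ is a cylinder over the Simons cone \cite{BDG}. Since the problem makes sense for any closed set $\Sigma$, one may ask whether any smoothness of $\Sigma$ is needed. Our second result shows that $C^1$ cannot be replaced by Lipschitz in (i), and that $C^{1,\alpha}$ cannot be replaced by $C^1$ in (ii).

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(a)] For every $\Theta\in(0,\pi)$ there are a piecewise linear Lipschitz graph $\Sigma\subset\R^3$ and a pair $(A,u)$ in $\R^2$ which is an unconstrained local minimizer in every disk $B_R(0)$, such that $\R^2\setminus A$ is a sector of angle $\Theta$ and $u\not\equiv0$ is homogeneous of degree $\frac12$. Consequently, Lipschitz targets allow singular sets of dimension $n-2$ for every $n\ge2$.
\item[(b)] For every $n\ge3$ there are a $C^1$ graph $\Sigma\subset\R^4$ and an unconstrained local minimizer $(A,u)$ in a domain of $\R^n$ such that $u$ is not locally Lipschitz.
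\end{enumerate}
\end{theorem}

As in \cite{DV,DLPV}, we start from the fact that $A$ can always be made smaller without changing $u$. This yields a superharmonic function comparable to the distance from $A$. When $\Sigma$ is curved, $u$ is not prescribed on $A$, and its tangential and normal parts interact. We therefore compare $u$ at every scale with a solution of the problem for a flat target. We use the barrier in a form that loses no multiplicative constant from one scale to the next, so that the errors can be summed. The corner in Theorem \ref{examples} is produced by three crack-tip functions with a common tip, and its minimality is proved by slicing.

Section 2 contains the facts that hold for every closed $\Sigma$. Section 3 proves the estimates for $u$, and Section 4 completes the proof of Theorem \ref{main}. The examples are constructed in Section 5.

\section{Preliminaries}

In Sections 2--4, $(A,u)$ is a local minimizer in its volume class and $K\subset\Omega$ is an arbitrary compact set. Unless stated otherwise, constants may depend on $(A,u)$, $\Sigma$ and $K$. When the center of the ball is understood, we write
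\[
\|f\|_r=\Big(\frac1{|B_r|}\int_{B_r}|f|^2\Big)^{1/2}.
\]
The lemmas of this section are essentially known: see \cite{JL,J} for the first two and \cite{DV,DLPV} for the last two. We give the proofs in our setting.

\begin{lemma}\label{penalty}
There are $\Lambda,r_0>0$ with $\Lambda r_0\le1$ such that
\[
E_\Omega(A,u)\le E_\Omega(\tilde A,\tilde u)+\Lambda\big||\tilde A|-|A|\big|
\]
for every competitor that coincides with $(A,u)$ outside a ball $B_r\Subset\Omega$ with $r\le r_0$.
\end{lemma}

\begin{proof}
The perimeter measure of $A$ is nonzero and has no atoms. Hence there are vector fields $X_1,X_2\in C_c^\infty(\Omega;\R^n)$ with disjoint supports and $\int_A\dv X_i=1$. If $r_0$ is small, $\overline{B_r}$ misses the support of one of them, say $X_i$. Let $F_t=\mathrm{id}+tX_i$. For small $|t|$, replacing $(\tilde A,\tilde u)$ by the admissible pair $(F_t(\tilde A),\tilde u\circ F_t^{-1})$ changes the energy by $O(|t|)$ and the volume by $t+O(t^2)$. These changes are continuous in $t$ and depend only on $(A,u)$ and $X_i$. For small $r_0$ we can thus restore the volume with $|t|\le2\big||\tilde A|-|A|\big|$, and minimality gives the inequality. Finally we decrease $r_0$ so that $\Lambda r_0\le1$.
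\end{proof}

\begin{lemma}\label{half}
The map $u$ is locally $C^{1/2}$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $h$ be the harmonic replacement of $u$ in a small ball $B_r$. Using $(A\setminus B_r,h)$ in Lemma \ref{penalty} gives $\int_{B_r}|\nabla(u-h)|^2\le Cr^{n-1}$. Since $|\nabla h|^2$ is subharmonic,
\[
\|\nabla u\|_{r/2}\le\|\nabla h\|_r+Cr^{-1/2}\le\|\nabla u\|_r+Cr^{-1/2}.
\]
Summing over dyadic radii, we get $\|\nabla u\|_r\le Cr^{-1/2}$ for small balls centered in $K$. Morrey's lemma now applies.
\end{proof}

Removing a part of $A$ preserves admissibility. Therefore
\begin{equation}\label{inner}
P_\Omega(A)\le P_\Omega(A\setminus V)+\Lambda|V|\qquad\text{if }V\subset A\cap B_r,\ B_r\Subset\Omega,\ r\le r_0.
\end{equation}

\begin{lemma}\label{density}
After modification on a null set, $A$ is relatively closed in $\Omega$, and
\begin{equation}\label{dens}
|A\cap B_r(x)|\ge c(n)r^n\qquad\text{if }x\in A,\ B_r(x)\Subset\Omega,\ r\le r_0.
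\end{equation}
Moreover $\partial A$ is the closure of $\partial^*A$, $u(A)\subset\Sigma$, and $u$ is harmonic in $D=\Omega\setminus A$.
\end{lemma}

\begin{proof}
Let $A'$ be the relatively closed set of points $x\in\Omega$ such that $m(r)=|A\cap B_r(x)|>0$ for all $r>0$. For such $x$ and a.e. $r$ in the stated range, \eqref{inner} gives $P_{B_r(x)}(A)\le m'+\Lambda m$. By the isoperimetric inequality and $\Lambda r\le1$,
\[
n|B_1|^{1/n}m^{1-1/n}\le2m'+\Lambda m\le2m'+|B_1|^{1/n}m^{1-1/n}.
\]
Integration gives $m(r)\ge c(n)r^n$. The Lebesgue density theorem then shows that $|A\triangle A'|=0$, and we replace $A$ by $A'$.

Every ball centered on $\partial A$ now meets both $A$ and $D$ in positive measure, so it meets $\partial^*A$. The inclusion $u(A)\subset\Sigma$ follows from continuity, and $u$ is harmonic in $D$ because it is unconstrained there.
\end{proof}

We say that $B_r(x_0)$ is a \emph{good ball} if $x_0\in A$, $r\le r_0$ and $B_{2r}(x_0)\Subset\Omega$. In a good ball, \eqref{dens} gives the Poincar\'e inequality
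\begin{equation}\label{poincare}
\|f\|_r\le C(n)r\|\nabla f\|_r\qquad\text{if }f=0\text{ a.e. on }A\cap B_r.
\end{equation}
Let
\[
d=\dist(\cdot,A),\qquad b=\frac{1-e^{-\Lambda d}}{\Lambda}.
\]
In a good ball $\Lambda d\le1$, so $d/2\le b\le d$ there, and $|\nabla b|\ge\frac13$ a.e. in $D\cap B_r$. The idea of the next lemma goes back to Caffarelli and C\'ordoba \cite{CC}.

\begin{lemma}\label{barrier}
If $B_r$ is a good ball, then $b$ is superharmonic in $D\cap B_r$.
\end{lemma}

\begin{proof}
Let a smooth function $\phi$ touch $d$ from below at $x\in D\cap B_r$, and let $y\in A$ be a nearest point to $x$. Then $\phi$ also touches $|\cdot-y|$ from below at $x$. With $\xi=(x-y)/|x-y|$, it follows that $\nabla\phi(x)=\xi$ and $\phi_{\xi\xi}(x)\le0$.

Suppose that $\Delta\phi(x)>\Lambda$, and set
\[
\psi(z)=\phi(z+x-y)-d(x)-\eps|z-y|^2,\qquad X=\nabla\psi/|\nabla\psi|.
\]
For small $\eps>0$ we have $\dv X>\Lambda$ in a small ball $B$ centered at $y$. For $z\in A\cap B$ we have $d(z+x-y)\le d(x)$, hence $\psi(z)\le-\eps|z-y|^2$. Thus, for small $t>0$, the set $V=A\cap B\cap\{\psi>-t\}$ is compactly contained in $B$. It has positive measure by \eqref{dens}. For a.e. such $t$, the divergence theorem gives
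\begin{align*}
\Lambda|V|<\int_V\dv X&\le P_{B\cap\{\psi>-t\}}(A)-\HH^{n-1}(A\cap B\cap\{\psi=-t\})\\
&=P_\Omega(A)-P_\Omega(A\setminus V),
\end{align*}
contrary to \eqref{inner}.

Hence $\Delta\phi(x)\le\Lambda|\nabla\phi(x)|^2$, that is, $\Delta(1-e^{-\Lambda\phi})(x)\le0$. So $b$ is superharmonic in the viscosity sense, which is equivalent to the distributional one.
\end{proof}

\section{Lipschitz continuity of $u$}

From now until Section 5, $\Sigma$ is a $C^1$ submanifold of dimension $m$. We begin with a linear estimate. It is essential that $M$ appears in \eqref{Mprime} with coefficient one.

\begin{lemma}\label{linear}
Let $B_r=B_r(x_0)$ be a good ball. Suppose that $h\in H^1(B_r;\R^k)$ vanishes a.e. on $A$ and has least Dirichlet energy among such maps with the same trace. There are constants $C_0,C$, depending only on $n$, such that for every $M\ge0$ the number
\begin{equation}\label{Mprime}
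M'=M+\frac{C_0}r\big\|(|h|-Mb)^+\big\|_r
\end{equation}
satisfies
\[
|h|\le M'b\ \text{ in }B_{r/8},\qquad\|\nabla h\|_s\le CM'\ \text{ for }0<s\le r/16.
\]
\end{lemma}

\begin{proof}
The map $h$ is harmonic in $D\cap B_r$. Let $f$ be a component of $h$ or of $-h$. Testing its equation with $\eta\min\{f^+/\eps,1\}$, where $0\le\eta\in C_c^\infty(B_r)$, and letting $\eps\to0$ shows that $f^+$ is subharmonic in $B_r$. For $y\in A\cap B_r$ and small $s$, the mean value inequality and \eqref{dens} give
\[
\sup_{B_s(y)}f^+\le(1-c)\sup_{B_{3s}(y)}f^+.
\]
Hence $h$ is continuous and vanishes at every point of $A\cap B_r$.

The function $Z=(|h|-Mb)^+$ is continuous, nonnegative and zero on $A$. By Lemma \ref{barrier} it is subharmonic in $D\cap B_r$, and therefore in $B_r$. In particular $S=\sup_{B_{r/2}}Z\le C\|Z\|_r$.

Fix $x\in D\cap B_{r/8}$ and a nearest point $y\in A$. With $\rho=r/4$ we have $x\in B_\rho(y)\Subset B_{r/2}$, and $0\le b\le\rho$ in $B_\rho(y)$. Let
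\[
q(z)=\frac{|z-y|^2}{\rho^2}+9n\Big(\frac{2b(z)}\rho-\frac{b(z)^2}{\rho^2}\Big).
\]
In $D\cap B_\rho(y)$ we have $\Delta q\le\rho^{-2}(2n-18n|\nabla b|^2)\le0$ in distributions. Also $q\ge0$, and $q\ge1$ on $\partial B_\rho(y)$. The maximum principle gives
\[
Z(x)\le Sq(x)\le CS\,b(x)/r,
\]
where we used $|x-y|=d(x)\le2b(x)$. This proves the first estimate. For the second, we test with $\eta^2h$ and obtain $\|\nabla h\|_s\le Cs^{-1}\|h\|_{2s}\le CM'$.
\end{proof}

We next straighten the target. Let $x_0\in A\cap K$. After a rigid motion of $\R^p=\R^m\times\R^{p-m}$, we have $u(x_0)=0$, and near $0$ the set $\Sigma$ is the graph of a map $\gamma$ with $\gamma(0)=0$ and $|\nabla\gamma(t)|\le\sigma(|t|)$. Since $u(A\cap K)$ is compact, the size of this neighborhood and the modulus of continuity $\sigma$ can be chosen independently of $x_0$.

By Lemma \ref{half}, $|u|\le Cr^{1/2}$ in $B_r=B_r(x_0)$. Hence there is $r_K>0$, independent of $x_0$, such that $B_{r_K}$ is a good ball in which we can write
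\begin{equation}\label{chart}
u=(v,w+\gamma(v)),\qquad w=0\text{ on }A,
\end{equation}
and such that $\sigma_r:=\sigma(Cr^{1/2})\le\frac12$ for $r\le r_K$. Put $U=(v,w)$. Then
\[
|\nabla u-\nabla U|\le\sigma_r|\nabla U|\quad\text{in }B_r.
\]
The \emph{replacement} of $U$ in $B_r$ is the map $H=(g,h)$ with the same trace as $U$, where $g$ is harmonic and $h$ has least energy among maps vanishing a.e. on $A$.

\begin{lemma}\label{compare}
For $r\le r_K$ we have $\|\nabla(U-H)\|_r\le\omega(r)\|\nabla U\|_r$, where $\omega(r)=2\sigma_r^{1/2}$.
\end{lemma}

\begin{proof}
By the maximum principle, $|g|\le\sup_{B_r}|v|$. Thus $(g,h+\gamma(g))$ is well defined and, together with the same set $A$, gives a competitor. It follows that $(1-\sigma_r)\|\nabla U\|_r\le(1+\sigma_r)\|\nabla H\|_r$. By orthogonality,
\[
\|\nabla(U-H)\|_r^2=\|\nabla U\|_r^2-\|\nabla H\|_r^2\le4\sigma_r\|\nabla U\|_r^2.\qedhere
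\]
\end{proof}

\begin{proposition}\label{almostlip}
For every $\eps\in(0,1)$ and all small balls centered in $K$,
\begin{equation}\label{growth}
\|\nabla u\|_r\le C_\eps r^{-\eps}.
\end{equation}
Hence $u$ is locally $C^{1-\eps}$.
\end{proposition}

\begin{proof}
Suppose first that the center lies in $A$, and let $\theta\le\frac1{16}$. Lemma \ref{linear} with $M=0$ and \eqref{poincare} give $\|\nabla h\|_{\theta r}\le C(n)\|\nabla h\|_r$. Also $\|\nabla g\|_{\theta r}\le\|\nabla g\|_r$. By Lemma \ref{compare},
\[
\|\nabla U\|_{\theta r}\le\big(C_1(n)+\theta^{-n/2}\omega(r)\big)\|\nabla U\|_r.
\]
Fix $\theta$ with $C_1+1\le\theta^{-\eps}$. For small $r$ the factor is at most $\theta^{-\eps}$, and iteration gives \eqref{growth}.

Now let the center be $x\in D$. If $d(x)$ is bounded below, we use interior estimates for harmonic maps. Otherwise let $y\in A$ be a nearest point, which lies in a slightly larger compact set. If $r\ge d(x)$, then $B_r(x)\subset B_{2r}(y)$ and the first case applies. If $r<d(x)$, then $\|\nabla u\|_r\le\|\nabla u\|_{d(x)}$, because $|\nabla u|^2$ is subharmonic in $D$.
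\end{proof}

\begin{theorem}\label{lip}
If $\Sigma$ is $C^{1,\alpha}$, then $u$ is locally Lipschitz in $\Omega$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{growth} with $\eps=0$. By the last paragraph of the previous proof, we may assume that the center lies in $A\cap K$. We now have $\omega(r)\le Cr^{\alpha/4}$.

Let $\rho_k=16^{-k}r_K$, and let $(g_k,h_k)$ be the replacement of $U$ in $B_{\rho_k}$. Put
\[
a_k=\|\nabla U\|_{\rho_k},\qquad\delta_k=\omega(\rho_k)a_k.
\]
For the tangential part, Lemma \ref{compare} gives
\begin{equation}\label{tang}
\|\nabla v\|_{\rho_{k+1}}\le\|\nabla g_k\|_{\rho_k}+C\delta_k\le\|\nabla v\|_{\rho_k}+C\delta_k.
\end{equation}
For the normal part, define
\[
M_0=0,\qquad M_{k+1}=M_k+\frac{C_0}{\rho_k}\big\|(|h_k|-M_kb)^+\big\|_{\rho_k}.
\]
By Lemmas \ref{linear} and \ref{compare},
\begin{equation}\label{norm}
|h_k|\le M_{k+1}b\ \text{ in }B_{\rho_{k+1}},\qquad\|\nabla w\|_{\rho_{k+1}}\le CM_{k+1}+C\delta_k.
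\end{equation}
We have $M_1\le Ca_0$ by \eqref{poincare}. For $k\ge1$, the first part of \eqref{norm} shows that
\[
(|h_k|-M_kb)^+\le|h_k-w|+|w-h_{k-1}|\quad\text{in }B_{\rho_k}.
\]
Since $w-h_j$ has zero trace on $\partial B_{\rho_j}$, we have $\|w-h_j\|_{\rho_j}\le C\rho_j\delta_j$. Hence
\[
M_{k+1}\le M_k+C(\delta_{k-1}+\delta_k).
\]
We sum this inequality and \eqref{tang} over $k$ and use \eqref{norm}. With a fixed constant $C_2$, we obtain
\[
a_{k+1}\le S_k:=C_2\Big(a_0+\sum_{j=0}^k\omega(\rho_j)a_j\Big).
\]
Therefore $S_{k+1}\le(1+C_2\omega(\rho_{k+1}))S_k$. As $\sum_k\omega(\rho_k)<\infty$, we conclude that $a_k\le Ca_0$ for all $k$. Finally, $a_0$ is bounded independently of the center.
\end{proof}

\section{The singular set and analyticity of the reduced boundary}

Proposition \ref{almostlip} makes the Dirichlet energy a lower order perturbation of the perimeter.

\begin{lemma}\label{almostmin}
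Let $0<\beta<\frac12$. For $x\in K$, small $r$, and $\tilde A\triangle A\Subset B_r(x)$,
\[
P_{B_r(x)}(A)\le P_{B_r(x)}(\tilde A)+Cr^{n-1+2\beta}.
\]
\end{lemma}

\begin{proof}
There is nothing to prove if the ball misses $A$. After doubling $r$ and enlarging $K$, we may thus assume $x\in A$. Let $\zeta$ be a cutoff function with $\zeta=0$ in $B_r$, $\zeta=1$ outside $B_{2r}$ and $|\nabla\zeta|\le2/r$. In the coordinates \eqref{chart}, set $\tilde u=(v,\zeta w+\gamma(v))$ in $B_{2r}$, and let $\tilde u=u$ elsewhere. This map sends $A\cup B_r$ into $\Sigma$, so $(\tilde A,\tilde u)$ is admissible. By \eqref{poincare} and \eqref{growth} with $\eps=\frac12-\beta$,
\[
\int_{B_{2r}}|\nabla\tilde u|^2\le C\int_{B_{2r}}|\nabla u|^2\le Cr^{n-1+2\beta}.
\]
We conclude by Lemma \ref{penalty}.
\end{proof}

The theory of almost minimal boundaries \cite{T} gives the following properties of any set that satisfies the conclusion of Lemma \ref{almostmin}.
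\begin{enumerate}
\item[(T1)] $\partial^*A$ is a $C^{1,\beta}$ hypersurface, relatively open in $\partial A$. The set $\Sing A$ is empty for $n\le7$ and has dimension at most $n-8$ otherwise.
\item[(T2)] $C^{-1}r^{n-1}\le P_{B_r(x)}(A)\le Cr^{n-1}$ for $x\in K\cap\partial A$ and small $r$.
\item[(T3)] If $x_j\in K\cap\Sing A$ and $s_j\to0$, then a subsequence of $(A-x_j)/s_j$ converges in $L^1_{loc}$, with weak convergence of perimeter measures, to a perimeter minimizing set $F\subset\R^n$ with $0\in\Sing F$.
\end{enumerate}
Property (T1) and Proposition \ref{almostlip} prove Theorem \ref{main}(i).

For the remaining parts we use domain variations. Let $\nu$ be the outer normal of $A$, and let
\[
T=|\nabla u|^2I-2(\nabla u)^\top\nabla u.
\]

\begin{lemma}
For every ball $B\Subset\Omega$ of radius at most $r_0$ there is $\lambda\in[-\Lambda,\Lambda]$ such that, for all $X\in C_c^\infty(B;\R^n)$,
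\begin{equation}\label{first}
\int T:\nabla X+\int_{\partial^*A}\dv_\tau X=\lambda\int_{\partial^*A}X\cdot\nu,
\end{equation}
where $\dv_\tau$ is the tangential divergence.
\end{lemma}

\begin{proof}
Let $F_t=\mathrm{id}+tX$. The left side of \eqref{first} is the derivative of $E_\Omega(F_t(A),u\circ F_t^{-1})$ at $t=0$. The integral on the right is the derivative of $|F_t(A)|$. By Lemma \ref{penalty}, the absolute value of the first is at most $\Lambda$ times that of the second. Both are linear in $X$, so they are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Theorem \ref{lip}, $u$ is locally Lipschitz, so $T$ is locally bounded. We first bound the mean curvature of $\partial A$. Let $N_\delta$ be the $\delta$-neighborhood of $\partial A$. Choose a smooth cutoff $\eta$ that is supported in $N_\delta$, equals $1$ near $\partial A$, and has $|\nabla\eta|\le C/\delta$. Applying \eqref{first} to $(1-\eta)X$ gives
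\[
\Big|\int T:\nabla X\Big|=\Big|\int T:\nabla(\eta X)\Big|\le C\int_{N_\delta}\Big(|\nabla X|+\frac{|X|}\delta\Big).
\]
By (T2) and Fubini's theorem, for continuous $f\ge0$ supported in $B$ and small $\delta$,
\[
\int_{N_\delta}f\le C\delta\int_{\partial^*A}\sup_{B_{2\delta}(y)}f\,d\HH^{n-1}(y).
\]
Letting $\delta\to0$ and using \eqref{first}, we find $|\int_{\partial^*A}\dv_\tau X|\le C\int_{\partial^*A}|X|$. Thus the multiplicity one varifold of $\partial^*A$ has locally bounded mean curvature in all of $\Omega$.

We now use a theorem of Naber and Valtorta \cite[Theorem 1.4]{NV}. Consider an integral varifold of finite mass and bounded mean curvature in $B_2\subset\R^n$. A ball is called $(k+1,\eps)$-symmetric if, after rescaling it to the unit ball, the varifold is $\eps$-close there to a cone invariant under translations along a $(k+1)$-plane. Closeness refers to a metric for varifold convergence. Let $S^k_\eps$ be the set of points of the support in $B_1$ around which no ball of radius less than $1$ is $(k+1,\eps)$-symmetric. The theorem states that $S_\eps^k$ is $k$-rectifiable and that its $r$-neighborhood in $B_1$ has volume at most $C_\eps r^{n-k}$.

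Let $n\ge8$. We claim that there are $\eps,s_0>0$ such that no ball $B_s(x)$ with $x\in K\cap\Sing A$ and $s<s_0$ is $(n-7,\eps)$-symmetric. Otherwise we apply (T3) to a sequence of such balls with $\eps_j,s_j\to0$. The perimeter measure of the limit $F$ is then invariant, inside $B_1$, under translations along an $(n-7)$-plane. Since $0\in\Sing F$, the singular set of $F$ contains an $(n-7)$-dimensional disk. This contradicts (T1) for $F$ and proves the claim.

We cover $K\cap\Sing A$ by finitely many small balls, rescale, and apply the theorem with $k=n-8$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We work in a small ball $B$ around a point of $\partial^*A$, which we take to be the origin, and we shrink $B$ when necessary. We may assume that $A=\{x_n\le\phi(x')\}$ in $B$, where $\phi\in C^{1,\beta}$ and $\nabla\phi(0)=0$. Let $\Gamma$ be the graph of $\phi$.

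\emph{Step 1: the equations for $u$.} Near $u(0)$, choose a parametrization $\psi$ of $\Sigma$ and an orthonormal normal frame $N_1,\dots,N_{p-m}$, both smooth or analytic as $\Sigma$ is. Let $\pi$ be the inverse of
\[
(v,w)\mapsto\psi(v)+\sum_aw^aN_a(v).
\]
In this proof $U=(v,w)$ denotes $\pi(u)$.

Let $\zeta$ be Lipschitz and compactly supported in $B$, with $\zeta(x)\in T_{u(x)}\Sigma$ for $x\in A$. For small $|t|$, the maps $\pi^{-1}(U+t\nabla\pi(u)\zeta)$ send $A$ into $\Sigma$. Hence $\int\nabla u:\nabla\zeta=0$. For $i\le m$, the gradient of $\pi^i$ is tangent to $\Sigma$ at points of $\Sigma$. We may therefore take $\zeta=\eta\,(\nabla\pi^i)(u)$, with $\eta\in C_c^\infty(B)$ if $i\le m$ and $\eta\in C_c^\infty(B\cap D)$ if $i>m$. This gives
\begin{equation}\label{system}
\Delta v=Q'(U,\nabla U)\ \text{ in }B,\quad\ \Delta w=Q''(U,\nabla U)\ \text{ in }B\cap D,\quad\ w=0\ \text{ on }B\cap A.
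\end{equation}
Here the components of $(Q',Q'')$ are $\sum_k\nabla^2\pi^i(u)(\partial_ku,\partial_ku)$, written in terms of $U$.

The right sides are bounded by Theorem \ref{lip}. Hence $v\in C^{1,\beta}(B)$, and $w$ is $C^{1,\beta}$ up to $\Gamma$ in $D$ by \cite[Section 8.11]{GT}.

\emph{Step 2: the equation for $\Gamma$.} Denote traces from $D$ and from $A$ by $+$ and $-$. On $\Gamma$ we have
\[
\nabla u^+=\nabla u^-+J\otimes\nu,\qquad J=\sum_a(\partial_\nu w^a)^+N_a(v).
\]
The vector $J$ is normal to $\Sigma$, whereas the range of $\nabla u^-$ is tangent to $\Sigma$. Therefore $T^+-T^-=|J|^2(I-2\nu\otimes\nu)$. By \eqref{first}, $T$ is divergence free on each side of $\Gamma$, so
\[
\int T:\nabla X=\int_\Gamma(T^--T^+)\nu\cdot X=\int_\Gamma|J|^2X\cdot\nu.
\]
Thus \eqref{first} says that, weakly,
\begin{equation}\label{curv}
\dv\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2}}=|\nabla w^+|^2(x',\phi(x'))-\lambda.
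\end{equation}

\emph{Step 3: smoothness.} Suppose that $\phi\in C^{k,\beta}$ and that $U$ is $C^{k,\beta}$ up to $\Gamma$ from each side. We know this for $k=1$. Then \eqref{curv} gives $\phi\in C^{k+1,\beta}$. The right sides in \eqref{system} are $C^{k-1,\beta}$ up to $\Gamma$ from each side. We apply Schauder theory for the Dirichlet problem to $w$. Since $v$ and $\nabla v$ do not jump across $\Gamma$, we can apply Schauder theory for the transmission problem \cite[Chapter 3]{LU} to $v$. It follows that $U$ is $C^{k+1,\beta}$ up to $\Gamma$ from each side. By induction, $\phi$ and both restrictions of $U$ are smooth.

\emph{Step 4: analyticity.} In the spirit of \cite{KNS}, we pass to a system in a half ball. Let $\Phi$ be harmonic in a small half ball in $\{z_n>0\}$ and equal to $\phi$ on the flat boundary. After subtracting a multiple of $z_n$, we have $\nabla\Phi(0)=0$. The maps $Y^\pm(z)=(z',\Phi(z)\pm z_n)$ then parametrize the two sides of $\Gamma$ near the origin. Put
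\[
V^\pm=v\circ Y^\pm,\qquad W=w\circ Y^+.
\]
The equations \eqref{system} and $\Delta\Phi=0$ form an analytic second order system for $(\Phi,V^+,V^-,W)$. On $\{z_n=0\}$, with the subscript $n$ denoting $\partial/\partial z_n$, we have
\begin{gather*}
W=0,\qquad V^+=V^-,\qquad\frac{V^+_n}{\Phi_n+1}=\frac{V^-_n}{\Phi_n-1},\\
\dv'\frac{\nabla'\Phi}{\sqrt{1+|\nabla'\Phi|^2}}=\frac{(1+|\nabla'\Phi|^2)|W_n|^2}{(1+\Phi_n)^2}-\lambda.
\end{gather*}
We give all unknowns the same weight and regard these boundary conditions as having orders $0,0,1,2$.

At the origin, the principal part of the linearized system is triangular with Laplacians on the diagonal. Its only off-diagonal entries act on the variation $\dot\Phi$. So the system is elliptic.

To check the complementing condition, consider a solution of the principal linearized problem in $\{z_n>0\}$ of the form $e^{i\xi\cdot z'}f(z_n)$, with $\xi\ne0$ and $f$ bounded. Then $\dot\Phi=ce^{i\xi\cdot z'-|\xi|z_n}$. The last boundary condition has principal part $\Delta'\dot\Phi=0$, so $c=0$. The other components are therefore constant multiples of the same exponential, and on $\{z_n=0\}$ they satisfy
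\[
\dot W=0,\qquad\dot V^+=\dot V^-,\qquad\dot V_n^+=-\dot V_n^-.
\]
Hence they vanish too.

By Morrey's theorem \cite[Section 6.8]{M}, a smooth solution of an analytic elliptic system with analytic complementing boundary conditions is analytic up to the flat boundary. Thus $\Phi$, $V^\pm$ and $W$ are analytic near the origin. So are $\phi$ and the two restrictions of $u$.
\end{proof}

\section{Singular minimizers for rough targets}

In this section we prove Theorem \ref{examples}. Differences of energies on the whole plane are computed in any large disk outside which the two objects agree.

Let $V_0(x,y)=\operatorname{Re}\sqrt{x+iy}\ge0$. This function vanishes exactly on $\{x\le0,\ y=0\}$. For $V\in H^1_{loc}(\R^2)$ and a.e. $x$, let $z_V(x)=1$ if the continuous representative of $V(x,\cdot)$ has a zero, and $z_V(x)=0$ otherwise. The next lemma combines Steiner symmetrization with the known minimality of $V_0$ in the thin one-phase problem (see \cite{CRS,DS}). We need the exact constant, so we include a proof.

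\begin{lemma}\label{crack}
If $V\ge0$ and $V-V_0\in H^1(\R^2)$ has compact support, then
\[
\int_{\R^2}\big(|\nabla V|^2-|\nabla V_0|^2\big)\ge\frac\pi2\int_\R(z_V-z_{V_0})\,dx.
\]
\end{lemma}

\begin{proof}
Let $V=V_0$ outside $Q=[-R,R]^2$, and let $L=\max_QV_0$. Truncating $V$ at height $L$ inside $Q$ does not increase the energy or change $z_V$. So we assume $V\le L$ in $Q$.

The function $V_0$ is even in $y$ and increases to infinity with $|y|$. Replace each $V(x,\cdot)$ by its even rearrangement that is nondecreasing in $|y|$. This leaves $V$ unchanged where $|x|>R$ or $V_0>L$, and it preserves $z_V$. It does not increase the energy, by the P\'olya--Szeg\H{o} inequality for the Steiner symmetrization of $(L+1-V)^+$ in the strip $|x|<R+1$. Hence we may assume that $V$ is even in $y$ and that $z_V(x)=1$ exactly when $V(x,0)=0$.

For $y>0$ and $t\ge0$, define
\[
\xi(y,t)=\frac{(2t^3,ty)}{4t^4+y^2},\qquad F(y,t)=\Big(\frac14\log(4t^4+y^2),\ \frac12\arctan\frac{2t^2}y\Big).
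\]
One checks that $\partial_tF=2\xi$, $\partial_yF_2=-|\xi|^2$ and $\nabla V_0=\xi(y,V_0)$. Thus
\[
\dv[F(y,V)]=2\xi(y,V)\cdot\nabla V-|\xi(y,V)|^2\le|\nabla V|^2,
\]
with equality for $V_0$. Consequently
\[
\int_{\{y>\eps\}}\big(|\nabla V|^2-|\nabla V_0|^2\big)\ge\int_\R\big[F_2(\eps,V_0(x,\eps))-F_2(\eps,V(x,\eps))\big]dx.
\]
For a.e. $x$ with $V(x,0)=0$ we have $V(x,\eps)^2\le\eps\int_0^\eps V_y^2\,dy=o(\eps)$. Hence $F_2(\eps,V(x,\eps))\to\frac\pi4(1-z_V(x))$ for a.e. $x$, and the same holds for $V_0$. We let $\eps\to0$ by dominated convergence and add the equal contribution of $\{y<0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(a)]
\emph{Step 1: the pair.} Write $x=r(\sin\vartheta,-\cos\vartheta)$ with $|\vartheta|\le\pi$. Let $\vartheta_0=\pi-\Theta/2$ and
\[
A=\{|\vartheta|\le\vartheta_0\}.
\]
The outer normals of $A$ are $(\pm S,c)$, where $S=-\cos\vartheta_0>0$ and $c=\sin\vartheta_0>0$. For $0<\psi<\vartheta_0-\pi/2$ and $j\in\{-1,0,1\}$, put
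\[
\tau_j=(\sin j\psi,-\cos j\psi),\qquad\ell_j=(\cos j\psi,\sin j\psi),\qquad s=\frac S{1+2\cos\psi}.
\]
We fix $\psi$ so small that
\begin{equation}\label{normineq}
c|\nu_2|+s\sum_j|\nu\cdot\ell_j|\le1\ \text{ for }|\nu|=1,\quad\text{with equality for }\nu=(\pm S,c).
\end{equation}
This is possible because the left side is the largest scalar product of $\nu$ with one of the vectors $(0,\pm c)+s\sum_j\pm\ell_j$. If the three signs in the sum agree, this vector is one of the unit vectors $(\pm S,\pm c)$. Otherwise it tends to one of $(\pm S/3,\pm c)$ as $\psi\to0$, so its length is less than $1$ for small $\psi$.

Define $u=(u_{-1},u_0,u_1)$ by
\[
u_j=|a_j|,\qquad a_j=\kappa\,r^{1/2}\sin\frac{\vartheta-j\psi}2,\qquad\kappa^2=\frac{4s}\pi.
\]
Each $u_j/\kappa$ is a rotated copy of $V_0$ that vanishes on the ray through $\tau_j$.

\emph{Step 2: the target.} We have $a_{-1}+a_1=2\cos(\psi/2)a_0$. We describe $\Sigma$ in the linear coordinates $(y_{-1},2\cos(\psi/2)y_0,y_1)$ of $\R^3$. In these coordinates, $u$ maps the rays $\vartheta=-\vartheta_0,-\psi,0,\psi,\vartheta_0$ onto the rays through
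\[
q_1=(\mu,1+\mu,1),\ \ q_2=(0,1,1),\ \ q_3=(1,0,1),\ \ q_4=(1,1,0),\ \ q_5=(1,1+\mu,\mu),
\]
where $\mu=\sin\frac{\vartheta_0-\psi}2\big/\sin\frac{\vartheta_0+\psi}2\in(0,1)$. Between two consecutive rays, $u$ is a linear function of $r^{1/2}(\cos\frac\vartheta2,\sin\frac\vartheta2)$. So it takes values in the planar sector spanned by the corresponding $q_i$ and $q_{i+1}$.

Let $q_6=(-1,0,-1)$ and $q_7=q_1$, and let $\Sigma$ be the union of the six sectors spanned by $q_i$ and $q_{i+1}$. Then $u(A)\subset\Sigma$.

The linear map $(t_1,t_2,t_3)\mapsto(t_1-t_3,\,t_1+t_3-2t_2)$ sends $q_1,\dots,q_6$ to
\[
(\mu-1,-1-\mu),\ (-1,-1),\ (0,2),\ (1,-1),\ (1-\mu,-1-\mu),\ (0,-2).
\]
These vectors go once around the origin clockwise, in steps smaller than $\pi$. Hence the map restricts to a piecewise linear bijection from $\Sigma$ onto $\R^2$. Thus $\Sigma$ is the graph of a piecewise linear Lipschitz function over a plane.

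The only further property of $\Sigma$ that we need is the following.
\begin{enumerate}
\item[$(*)$] Let $x,x'\in A\setminus\{0\}$ have angles $\vartheta<j\psi<\vartheta'$. Then every path in $\Sigma$ from $u(x)$ to $u(x')$ meets $\{y_j\le0\}$.
\end{enumerate}
Indeed, the closed rays through $q_{3+j}$ and $q_6$ lie in $\{y_j\le0\}$, and their union separates $u(x)$ from $u(x')$ in $\Sigma$.

\emph{Step 3: minimality.} Let $(\tilde A,\tilde u)$ be a competitor, and consider the lines $L_j(t)=t\tau_j+\R\ell_j$. We use the slicing theory of sets of finite perimeter and Sobolev functions \cite[Section 3.11]{AFP}. For a.e. $t$, the restriction of $\tilde u$ to $L_j(t)$ is continuous, and $\tilde A\cap L_j(t)$ is equivalent to a finite union of disjoint closed intervals on which $\tilde u\in\Sigma$. Let $\tilde n_j(t)$ be the number of their endpoints. Let $\tilde z_j(t)=1$ if $\tilde u_j\le0$ somewhere on the line, and $\tilde z_j(t)=0$ otherwise. Define $n_j$ and $z_j$ in the same way for $(A,u)$.

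Along the two ends of $L_j(t)$, the angle $\vartheta$ tends to $j\psi\pm\pi/2$. So both ends lie in $A$, and hence in $\tilde A$. In particular $\tilde n_j(t)$ is even. If it is zero, then $\tilde u$ maps the whole line into $\Sigma$, and $(*)$ gives $\tilde z_j(t)=1$. On the other hand, $(n_j,z_j)=(0,1)$ for $t>0$ and $(n_j,z_j)=(2,0)$ for $t<0$. Therefore
\begin{equation}\label{count}
\tilde n_j+2\tilde z_j\ge2=n_j+2z_j\quad\text{for a.e. }t.
\end{equation}

We integrate \eqref{normineq} over $\partial^*\tilde A$ and over $\partial^*A$ in a large disk $B$. The integral of $|\nu\cdot\ell_j|$ counts the intersections with the lines $L_j(t)$, and the integral of $|\nu_2|$ counts those with vertical lines. Almost every vertical line meets $\partial^*A$ exactly once and $\partial^*\tilde A$ at least once. Hence
\[
P_B(\tilde A)-P_B(A)\ge s\sum_j\int_\R(\tilde n_j-n_j)\,dt.
\]
Lemma \ref{crack}, applied to $\tilde u_j^+/\kappa$ after a rotation, gives
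\[
\int_B\big(|\nabla\tilde u|^2-|\nabla u|^2\big)\ge2s\sum_j\int_\R(\tilde z_j-z_j)\,dt.
\]
Adding these inequalities and using \eqref{count}, we obtain $E_B(\tilde A,\tilde u)\ge E_B(A,u)$.

Finally, an unconstrained local minimizer remains one when it is extended to be constant in additional variables. Indeed, almost every slice of a competitor is a competitor. The energy is at least the integral of the energies of the slices, with equality for the extended pair. This gives the singular set $\{0\}\times\R^{n-2}$ in dimension $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(b)]
By the last observation, it suffices to treat $n=3$. Let $\Omega=B_2(0)$, $A=\Omega\cap\{x_3\le\frac32\}$ and $r=|x|$. Define $L(r)$ and $g(r)$ by $g(0)=0$ and
\[
\begin{array}{lll}
L=12-\log r,&g'=\sqrt{\tfrac32(L-\tfrac34)}&\text{for }r\le1,\\[3pt]
L=12+\tfrac13(r^{-3}-1),\quad&g'=g'(1)r^{-2}&\text{for }r\ge1.
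\end{array}
\]
Put $f=rL$ and $U(x)=(L(r)x,g(r))\in\R^4$. The map $U$ is in $H^2_{loc}$ and is harmonic for $r>1$. It is not Lipschitz near the origin. For $r<1$, a computation using $f'=L-1$ gives
\[
\Delta U=\frac3r\Big(-\frac xr,\frac{f'}{g'}\Big),\qquad r^2|\Delta U|^2\le CL\le\frac Cr.
\]
The image of $U$ is the graph $\Sigma_1=\{(y,G(|y|^2)):y\in\R^3\}$, where $G(f^2)=g$. It is $C^1$, because its slope $g'/f'$ is continuous and tends to $0$ as $r\to0$.

Since $g'$ decreases and $ff'$ increases, $G'(f^2)=g'/(2ff')$ decreases. So $G$ is concave. For $Y=(y,G(|y|^2))\in\Sigma_1$ this gives
\[
G(|y|^2)-g\le\frac{g'}{2ff'}\big(2Lx\cdot(y-Lx)+|y-Lx|^2\big).
\]
Hence, for $0<r<1$,
\begin{equation}\label{hardy}
2\Delta U(x)\cdot(Y-U(x))\le\frac3{r^2L}|y-Lx|^2\le\frac{|Y-U(x)|^2}{4r^2}.
\end{equation}

Let $u=\delta U$ and $\Sigma=\delta\Sigma_1$, with $\delta>0$ to be chosen. Let $(\tilde A,\tilde u)$ be a competitor and put $\zeta=\tilde u-u$. We use \eqref{hardy} on $B_1\cap\tilde A$, Young's inequality on $B_1\setminus\tilde A$, and then Hardy's inequality $\int|\nabla\zeta|^2\ge\int|\zeta|^2/(4r^2)$. This gives
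\begin{equation}\label{loss}
\int_\Omega\big(|\nabla\tilde u|^2-|\nabla u|^2\big)=\int_\Omega\big(|\nabla\zeta|^2-2\Delta u\cdot\zeta\big)\ge-C\delta^2\int_{B_1\setminus\tilde A}\frac{dx}r.
\end{equation}

To estimate the perimeter, let $t=(\frac32-x_3)^+$, $\eps=\frac1{30}$, and
\[
X_0=(-2\eps tx_1,\,-2\eps tx_2,\,1-\eps t^2).
\]
Then $\dv X_0=-2\eps t$ and $|X_0|^2\le1-\eps t^2$ in $\Omega$. Fix $0\le\eta\in C_c^\infty(B_{5/4})$ with $\eta=1$ on $B_1$, and note that $t\ge\frac14$ in $B_{5/4}$. For small $c>0$, the field $X=X_0-c\eta x/r$ satisfies $|X|\le1$ and $\dv X\le-2c\chi_{B_1}/r$. It equals $(0,0,1)$ where $x_3\ge\frac32$. Since $X$ is bounded, its singularity at the origin does not affect the divergence theorem, and
\[
P_\Omega(\tilde A)-P_\Omega(A)\ge\int_\Omega(\chi_{\tilde A}-\chi_A)\dv X\ge2c\int_{B_1\setminus\tilde A}\frac{dx}r.
\]
Together with \eqref{loss}, this shows that $(A,u)$ is an unconstrained local minimizer as soon as $C\delta^2\le2c$.
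\end{proof}

\end{document}
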